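\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Ql}{\bar{\mathbf Q}_l}
\newcommand{\kk}{\mathbf k}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bo}{\mathbf o}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\fK}{\mathfrak K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\st}[2]{\par\smallskip(#1) \emph{#2}\par\smallskip\noindent\ignorespaces}
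\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Class functions on disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $\kk$ be an algebraic closure of $\mathbf F_q$, and let $G$ be an affine algebraic group over $\kk$ whose identity component $G^0$ is reductive. Suppose that $G$ is defined over $\mathbf F_q$, with Frobenius map $F$. Write $\bV$ for the space of functions $G^F\to\Ql$ invariant under conjugation by $G^{0F}$.

In \cite{LI} Lusztig attaches an intersection cohomology complex $\fK$ on $G$ to each triple $(L,S,\cE)$ made of a Levi subgroup, an isolated stratum of its normalizer and an irreducible cuspidal local system (see 1.3, 1.4). His theorem \cite[21.14]{LIV} says that the characteristic functions of the complexes $\fK$ of the effective $F$-stable triples, taken up to $G^{0F}$-conjugacy, are a basis of $\bV$. We give a short proof of this theorem (Theorem 4.6), with no restriction on $G$, $q$ or the characteristic.

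The proof in \cite{LIV} passes to unipotent elements in centralizers of semisimple elements. It needs the generalized Springer correspondence \cite{LII}, the generalized Green functions and the character formula \cite{LIII}, and a property of cuspidal classes \cite[17.13]{LIV} which is checked using the classification of cuspidal local systems. We know of no other proof for disconnected $G$. For connected $G$ there are proofs based on orthogonality relations and cleanness, see \cite[\S25]{L3} and \cite[3.3]{L4}. Also for connected $G$, Gaitsgory, Rozenblyum and Varshavsky \cite{GRV} use higher categorical traces to identify $\bV$ with the trace of Frobenius on the category of character sheaves.

We use none of these results, and we make no reduction to unipotent elements. We consider \emph{marked classes}, that is, $G^0$-orbits of pairs $(L,x)$ with $x$ in a stratum $S$ as above. Induction, followed by taking invariants of a finite group, gives a bijection from the irreducible cuspidal local systems on marked classes to the irreducible equivariant local systems on conjugacy classes (Theorem 3.5). Both sides are local systems on homogeneous spaces, so Lang's theorem turns this bijection into the basis theorem. The bijection comes from an upper bound for a space of endomorphisms (2.5) and from the fact that the invariants are never zero (3.4).

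Our inputs are the definitions of \cite{LI}, the group theory in \cite[\S1]{LI}, Lang's theorem, and the general theory of perverse sheaves, including the decomposition and hard Lefschetz theorems.

Several of the tools are borrowed. Defining a Weyl group action by intermediate extension is due to Lusztig \cite{L1}, and analysing it by counting endomorphisms goes back to Borho and MacPherson \cite{BM}. Theorem 3.5 is a form, for arbitrary classes, of the generalized Springer correspondence of \cite{L2}, \cite{LII}. Its key step 3.4 is a variant of the splitting of a top cohomology sheaf in \cite[7.11]{LII}. The Mackey filtration 2.2 comes from \cite[15.2]{L3} and \cite[10.1]{MS}; we follow its treatment by stacks in \cite{Gu}. Mirkovi\'c \cite{Mi} studies induction of orbital sheaves on a Lie algebra by moving them along the centre of a Levi subalgebra, as we do in 3.1. The exactness in 2.3 is usually derived from dimension estimates \cite[\S4]{LI}; see also \cite{BY}. The elementary statements 1.4(a), 1.5(b), 4.2(a) and the orbit sums in 4.6 occur in \cite[19.4, 19.7, 19.10, 21.13]{LIV}. We prove what we need of all these.

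\medskip
\emph{Notation.} A \emph{class} in $G$ is a $G^0$-conjugacy class. We write $g_s$ for the semisimple part of $g$, ${}^gX$ for $gXg^{-1}$, $g_*$ for transport of sheaves by $\Ad(g)$, and $U_P$ for the unipotent radical of $P$. Sheaves are $\Ql$-sheaves, and local systems on a class are understood to be equivariant. For $\phi:F^*K\xrightarrow{\sim}K$ we put $\chi_{K,\phi}(x)=\sum_i(-1)^i\tr(\phi,\cH^i_xK)$, and we omit $\phi$ when it is clear.

If $\cG$ is a constructible sheaf on an irreducible variety $Z$, then $IC(Z,\cG)$ denotes the intersection complex which equals $\cG$, in degree $0$, on a small dense open set. Morphisms between such complexes on $Z$ are the same as morphisms on a small dense open set. For a finite surjection $f:Z\to Z'$ one has $f_!IC(Z,\cG)=IC(Z',f_!\cG)$.

\section*{Contents}

1. Preliminaries.

2. Induction and restriction.

3. Marked classes.

4. Bases.

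\section{Preliminaries}

\no{1.1}
Let $D$ be a connected component of $G$. A \emph{parabolic datum} in $D$ is a triple $(P,L,\delta)$, where $P$ is a parabolic subgroup of $G^0$ normalized by some element of $D$, $L$ is a Levi subgroup of $P$, and $\delta=D\cap N_GP\cap N_GL$. It is \emph{proper} if $P\ne G^0$. The group $N_GL$ has identity component $L$, the set $\delta$ is one of its components, and $D\cap N_GP=\delta U_P\cong\delta\times U_P$ \cite[1.26]{LI}. Every notion defined for $(G,D)$ applies to $(N_GL,\delta)$. For example, a class in $\delta$ is an $L$-conjugacy class.

Let $T$ be the identity component of the group of central elements of $L$ that commute with $\delta$. By \cite[1.10]{LI},
\st{a}{$Z_{G^0}(T)=L$.}
Put $\delta^*=\{y\in\delta;\ Z_G(y_s)^0\subset L\}$. Since $\Lie Z_G(y_s)$ is the fixed space of $\Ad(y_s)$, we have $y\in\delta^*$ exactly when $1$ is not an eigenvalue of $\Ad(y)$ on $\Lie G/\Lie L$.
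\st{b}{The map $U_P\times\delta^*\to\delta^*U_P$, $(u,y)\mapsto uyu^{-1}$, is an isomorphism.}
The map is \'etale by the condition on eigenvalues, so the $U_P$-orbit of $y$ is open in $yU_P$. It is also closed, as an orbit of a unipotent group on an affine variety. The stabilizer of $y$ lies in $Z_{U_P}(y_s)$, which is connected \cite[1.11]{LI} and hence contained in $L\cap U_P=\{1\}$. So the map is bijective, and (b) follows.

\no{1.2}
Fix a closed embedding of $G$ in a general linear group, so that elements of $G$ have characteristic polynomials.
\st{a}{The elements with a given characteristic polynomial form finitely many classes. The characteristic polynomial is constant on each coset $yU_P$, $y\in\delta$.}
Indeed, the semisimple parts of these elements form finitely many classes \cite[1.27]{LI}, and for semisimple $s$ the reductive group $Z_G(s)$ has finitely many unipotent classes \cite[1.15]{LI}. The second assertion holds because $U_P$ acts trivially on simple $N_GP$-modules.

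For a class $c$ in $\delta$, with closure $\bar c$, let
\[
Z=\{(g,t)\in D\times T;\ g\text{ is $G^0$-conjugate to an element of }t\bar cU_P\}.
\]
This set is irreducible, and it is closed because $G^0/P$ is complete.
\st{b}{The projection $Z\to D$ is finite. In particular $\{t\in T;\ tc=c\}$ is finite.}
Let $\omega$ be a weight of $T$ in our faithful representation. Let $\alpha$ be an eigenvalue of the elements of $\bar c$ on the $\omega$-weight space. For $(g,t)\in Z$ the scalar $\alpha\omega(t)$ is an eigenvalue of $g$. So the functions $\omega^{\pm1}$ on $Z$ are integral over $\kk[D]$. They generate $\kk[T]$, whence (b).

\no{1.3}
We recall the definitions of \cite[\S\S2, 3, 5]{LI}. An element of $D$ is \emph{isolated} if it lies in $\delta^*$ for no proper parabolic datum.

Let $\bB$ be the set of pairs $(L,c)$ such that, for some parabolic datum $(P,L,\delta)$ in some component of $G$, $c$ is a class in $\delta$ which is isolated in $N_GL$. Let $\bA$ be the set of pairs $(L,S)$ with $S=Tc$ and $(L,c)\in\bB$. Such a pair determines $\delta$ and $T$, but not $P$. The classes in $S$ are the $tc$, $t\in T$. They are isolated and all have the same dimension, so they are closed in $S$.

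Let $\cS(S)$ be the category of local systems on $S$ that are equivariant for the transitive action $(t,l):y\mapsto t^nlyl^{-1}$ of $T\times L$, for some $n\ge1$ invertible in $\kk$. Put $S^*=S\cap\delta^*$. The map
\[
\pi:G^0\times_LS^*\to G,\qquad (h,y)\mapsto hyh^{-1},
\]
is a finite covering of an irreducible locally closed subvariety $Y$. Any $\cE\in\cS(S)$ defines a local system $\tilde\cE$ on $G^0\times_LS^*$, and
\[
\fK=IC(\bar Y,\pi_!\tilde\cE),
\]
extended by zero to $G$. If $L$ and $S$ are $F$-stable, an isomorphism $\epsilon:F^*\cE\to\cE$ induces an isomorphism $\phi:F^*\fK\to\fK$.

\no{1.4}
A local system $\cF$ on a class $c\subset D$ is \emph{cuspidal} if, for every proper datum $(P,L,\delta)$ in $D$ and every $y\in\delta$,
\[
H^d_c(c\cap yU_P,\cF)=0,\qquad d=\dim c-\dim(\text{$L$-class of }y).
\]
For $(G^0,S)\in\bA$ and $\cE\in\cS(S)$, cuspidality is the same condition on $H^d_c(S\cap yU_P,\cE)$, with $d$ formed from any class $c$ in $S$. For a general pair in $\bA$ or $\bB$ these definitions are applied in $N_GL$. Cuspidality is preserved by conjugation, by $F^*$ and by translation by $T$.
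\st{a}{$\cE\in\cS(S)$ is cuspidal if and only if its restriction to each class in $S$ is cuspidal.}
We may take $S$ relative to $G$. By 1.2(a), $S\cap yU_P$ is a finite disjoint union of closed subsets $c\cap yU_P$, and (a) follows.
\st{b}{A class which carries a non-zero cuspidal local system is isolated.}
Suppose that $y\in c\cap\delta^*$ for a proper datum. By 1.1(b), $yU_P$ lies in $c$ and $\cF$ is constant on it. Since $Z_G(y)^0\subset L$ we have $d=2\dim U_P$. So $H^d_c(c\cap yU_P,\cF)\ne0$ unless $\cF=0$.

\no{1.5}
Let a connected group $H$ act transitively on a variety $X$, everything being defined over $\mathbf F_q$. By Lang's theorem there is a point $x\in X^F$. Let $\Pi=\pi_0(H_x)$ be the group of components of its stabilizer. A standard consequence of Lang's theorem is the following.
\st{a}{The rule $hx\mapsto h^{-1}F(h)$ is a bijection from the $H^F$-orbits on $X^F$ to the orbits of the twisted conjugation $\gamma\mapsto z^{-1}\gamma F(z)$ on $\Pi$. The twisted class attached to $hx$ has $|\Pi|/|\pi_0(H_{hx})^F|$ elements.}
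We deduce:
\st{b}{The characteristic functions of the $F$-stable irreducible $H$-equivariant local systems on $X$, one for each isomorphism class, are a basis of the $H^F$-invariant functions on $X^F$.}
The irreducible local systems $\cF$ correspond to the simple $\Pi$-modules $E=\cF_x$. If $hx\in X^F$ and $h^{-1}F(h)$ has image $\gamma$ in $\Pi$, then $\chi_{\cF,\epsilon}(hx)=\tr(\epsilon_x\gamma^{-1},E)$. Every function on $\Pi$ is uniquely of the form $\gamma\mapsto\sum_E\tr(\alpha_E\gamma^{-1},E)$ with $\alpha_E\in\End(E)$. It is constant on twisted classes if and only if $z\alpha_E=\alpha_EF(z)$ for all $z$ and $E$. This says that $\alpha_E$ is the stalk of a morphism $F^*\cF\to\cF$. Now (b) follows from Schur's lemma.

\section{Induction and restriction}

\no{2.1}
We use bounded constructible complexes on quotient stacks \cite{LO}, and we ignore Tate twists in this section. Write $[D]=[D/G^0]$ and $[\delta]=[\delta/L]$. A complex $K$ on $[D]$ is perverse when the inverse image of $K[\dim G]$ on $D$ is perverse. As $G^0$ is connected, this inverse image functor is fully faithful on perverse sheaves, and we omit it from the notation.

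Call $K$ \emph{orbital} if it is supported on finitely many classes. We write $K\le0$ (resp.\ $K<0$) if ${}^pH^iK=0$ for $i>0$ (resp.\ $i\ge0$). For orbital $K$ this means that, for all $g\in D$,
\[
\cH^i_gK=0\quad\text{for }i>\dim Z_G(g)\quad(\text{resp.\ }i\ge\dim Z_G(g)).
\]
For a local system $\cF$ on a class $c\subset D$ put $A(c,\cF)=IC(\bar c,\cF)[\dim c-\dim G]$. With $\cF$ irreducible, these are the simple orbital perverse sheaves.

A parabolic datum gives maps and functors
\[
[\delta]\xleftarrow{\ a\ }[\delta U_P/P]\xrightarrow{\ b\ }[D],\qquad
\ind_P=b_!a^*,\qquad\res_P=a_!b^*.
\]
The map $b$ is projective and $a$ is smooth of relative dimension $0$. Hence $\res_P$ is left adjoint to $\ind_P$, and $\ind_P$ commutes with Verdier duality. Both functors preserve orbital complexes, by 1.2(a). Base change gives
\[
(\res_PK)_y=R\Gamma_c(yU_P,K)[2\dim U_P].\tag{a}
\]
It also gives $\ind_P\ind_Q=\ind_{QU_P}$ for a parabolic datum $(Q,M,\varepsilon)$ in $\delta$. We use the same functors between $[\delta]\times T$ and $[D]\times T$. They commute with restriction to a point of $T$.

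\no{2.2}
Let $(P,L,\delta)$ and $(P',L',\delta')$ be parabolic data in $D$. List the double cosets $P'n_1P,\dots,P'n_kP$ in $G^0$ so that each initial segment has open union. Choose the $n_i$ so that ${}^{n_i}L$ and $L'$ have a common maximal torus. If the two data coincide, take $n_k=1$. Let $A$ be a complex on $[\delta]$, or on $[\delta]\times T$ with all functors acting on the first factor.
\st{a}{There are morphisms $0=R_0\to R_1\to\dots\to R_k=\res_{P'}\ind_PA$ with the following property. Put $n=n_i$ and $\varepsilon=\delta'\cap{}^n\delta$. The cone $C_i$ of $R_{i-1}\to R_i$ is zero if $\varepsilon=\emptyset$, and otherwise
\[
C_i=\ind_{L'\cap{}^nP}\ \res_{{}^nL\cap P'}(n_*A),
\]
where we restrict from ${}^n\delta$ to $\varepsilon$ and induce from $\varepsilon$ to $\delta'$.}
By base change, $\res_{P'}\ind_P$ is given by the correspondence $[\delta'U_{P'}/P']\times_{[D]}[\delta U_P/P]$. Let $R_i$ be given by its open part over the first $i$ double cosets.

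Put $Q={}^nP$ and $M={}^nL$. The part over $P'nP$ is $[E/(P'\cap Q)]$ with $E=D\cap N_GP'\cap N_GQ$, and $E=\varepsilon U_{P'\cap Q}$ by \cite[1.25]{LI}. Suppose that $\varepsilon\neq\emptyset$ and let $U=U_{P'}\cap U_Q$. The projections along $U_{P'}$ and $U_Q$ identify
\begin{align*}
(P'\cap Q)/U&=(L'\cap Q)\times_{L'\cap M}(M\cap P'),\\
E/U&=\varepsilon(L'\cap U_Q)\times_\varepsilon\varepsilon(M\cap U_{P'}).
\end{align*}
The quotient of the second line by the first is the correspondence giving $\ind_{L'\cap Q}\res_{M\cap P'}$. The map $f$ from $[E/(P'\cap Q)]$ to this quotient is smooth. Its fibres are quotients by $U$ of affine spaces of dimension $\dim U$. So the trace map $f_!\Ql\to\Ql$ is an isomorphism, and (a) follows from the projection formula.

Call $n_i$ \emph{good} if ${}^{n_i}L=L'$ and ${}^{n_i}\delta=\delta'$. In that case $C_i=n_{i*}A$.

\begin{stmt}{Proposition 2.3}
If $A$ is a simple orbital perverse sheaf on $[\delta]$, then $\ind_PA$ is a semisimple perverse sheaf. Hence $\ind_P$ is $t$-exact on orbital complexes. If $K$ is an orbital complex on $[D]$ and $K\le0$, then $\res_PK\le0$.
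\end{stmt}
We argue by induction on $\dim G$, and may assume that $P\ne G^0$. Put $B=\ind_PA$. By 2.2(a) and the induction hypothesis, $\res_PB\le0$. So for $j<0$
\[
\Hom(B,B[j])=\Hom(\res_PB,A[j])=0.
\]
Now $B[\dim G]$ is the direct image, under the projective morphism $G^0\times_P\delta U_P\to D$, of the perverse intersection complex of a local system with finite monodromy. The decomposition and relative hard Lefschetz theorems \cite[5.3.8, 5.4.10]{BBD} say that each ${}^pH^jB$ is semisimple and isomorphic to ${}^pH^{-j}B$. Suppose that the largest $j$ with ${}^pH^jB\ne0$ is positive. Then $-j$ is the smallest such index, and the composition
\[
B\to({}^pH^jB)[-j]\cong({}^pH^{-j}B)[-j]\to B[-2j]
\]
is non-zero on ${}^pH^j$. This is a contradiction, so $B$ is perverse and semisimple.

Finally, $\Hom(\res_PK,A[j])=\Hom(K,\ind_PA[j])=0$ for all $j<0$ and all simple orbital $A$. Hence $\res_PK\le0$. \qed

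\no{2.4}
Let $\cF$ be an irreducible local system on a class $c\subset D$, and let $A=A(c,\cF)$.
\st{a}{The following are equivalent: \textup{(i)} $\cF$ is cuspidal; \textup{(ii)} $A$ is not a summand of any $\ind_PB$ with $P$ proper and $B$ simple orbital perverse; \textup{(iii)} $\res_PA<0$ for all proper $P$.}
Let $\Delta$ be the extension by zero of $A|_c$. We have $\res_P\Delta\le0$ and $\res_PA\le0$ by 2.3. By 2.1(a), the cohomology of $(\res_P\Delta)_y$ in degree $\dim Z_L(y)$ is the group $H^d_c(c\cap yU_P,\cF)$ of 1.4. So (i) says that $\res_P\Delta<0$ for all proper $P$. By adjunction, this means that $\Hom(\Delta,\ind_PB)=0$ for all $P,B$ as in (ii). Likewise (iii) means that $\Hom(A,\ind_PB)=0$ for all such $P,B$. Now $\ind_PB$ is semisimple, and $A$ is the only simple quotient of ${}^pH^0\Delta$. So both conditions are equivalent to (ii).
\st{b}{Every simple orbital perverse sheaf $K$ on $[D]$ is a summand of some $\ind_PA(c,\cF)$ with $(L,c)\in\bB$ and $\cF$ cuspidal.}
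Choose $P$ of least dimension such that $K$ is a summand of $\ind_PA(c,\cF)$ for some irreducible $\cF$ on a class $c\subset\delta$. By (a) and the transitivity of induction, $\cF$ is cuspidal. By 1.4(b), $c$ is isolated.

\no{2.5}
In the situation of 2.2, let $\cF,\cF'$ be cuspidal local systems on classes $c\subset\delta$, $c'\subset\delta'$. Put $A=A(c,\cF)$ and $A'=A(c',\cF')$.
\st{a}{If $\dim L'\le\dim L$, then $C_i<0$ unless $n_i$ is good.}
We may assume that $\varepsilon\ne\emptyset$. If ${}^{n_i}L\not\subset P'$, we apply 2.4(a) and 2.3. If ${}^{n_i}L\subset P'$, then ${}^{n_i}L\subset L'$ because of the common maximal torus. The two groups are then equal, and $n_i$ is good.

We deduce that, with no condition on dimensions,
\[
\dim\Hom(\ind_PA,\ind_{P'}A')\le
\sum_{\substack{nL\in G^0/L\\ ({}^nL,{}^nc)=(L',c')}}\dim\Hom(n_*\cF,\cF').\tag{b}
\]
By semisimplicity both sides are symmetric in the two triples, so we may assume that $\dim L'\le\dim L$. By adjunction the left side is at most $\sum_i\dim\Hom(C_i,A')$. By (a) only good $n_i$ contribute, and among these only those with ${}^{n_i}c=c'$. The cosets $n_iL$ are distinct, and (b) follows.

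\section{Marked classes}

\no{3.1}
Let $(L,c)\in\bB$, let $\cF$ be a local system on $c$, and put $e=\dim L-\dim c$. Choose a parabolic datum $(P,L,\delta)$ with $c\subset\delta$. By 1.1(a) the weights of $T$ on $\Lie G/\Lie L$ are non-trivial. So the description of $\delta^*$ by eigenvalues shows that
\[
T^*=\{t\in T;\ tc\subset\delta^*\}=\{t\in T;\ t\bar c\subset\delta^*\}
\]
is open and dense in $T$. Let $\tilde\cF$ be the local system defined by $\cF$ on the source of
\[
\rho:(G^0\times_Lc)\times T^*\to D\times T,\qquad(h,x,t)\mapsto(htxh^{-1},t).
\]
Let $\cA$ be the inverse image of $A(c,\cF)$ under $[\delta]\times T\to[\delta]$, $(y,t)\mapsto t^{-1}y$. Let $Z$ be as in 1.2.
\st{a}{The map $\rho$ has finite fibres, the closure of its image is $Z$, and $\ind_P\cA=IC(Z,\rho_!\tilde\cF)[-e]$.}
We first work over $T^*$. By 1.1(b), the variety
$G^0\times_P\{(g,t);\ t\in T^*,\ g\in t\bar cU_P\}$
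is $(G^0\times_L\bar c)\times T^*$. Its map to $D\times T^*$ is proper. It is also affine, since $G^0/L$ is affine. Hence it is finite. The complex $\ind_P\cA$ is the direct image under this map of the intersection complex of $\tilde\cF$, shifted by $[-e]$. This proves the first two assertions, and the third over $T^*$.

By 2.3 the restriction of $\ind_P\cA$ to each $[D]\times\{t\}$ is perverse. Since $\dim(T-T^*)<\dim T$, the restriction of $\ind_P\cA[\dim T]$ to $[D]\times(T-T^*)$ is $<0$. The same holds for its Verdier dual, which is the same construction applied to the dual of $\cF$. So $\ind_P\cA[\dim T]$ is the intermediate extension of its restriction to $[D]\times T^*$. This proves (a).

\no{3.2}
Define
\[
\cK(L,c,\cF)=IC(Z,\rho_!\tilde\cF)[-e],\qquad I(L,c,\cF)=\cK(L,c,\cF)|_{t=1}.
\]
These are additive functors of $\cF$, and $I(L,c,\cF)\cong\ind_PA(c,\cF)$ by 3.1(a). Their definition involves only $\rho$, and not $P$. This gives them two kinds of symmetry.

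For $g\in G^0$, the map $(h,x,t)\mapsto(hg^{-1},{}^gx,{}^gt)$ identifies the sources of $\rho$ for $(L,c)$ and for $({}^gL,{}^gc)$. It lies over $1\times\Ad(g):D\times T\to D\times{}^gT$. We obtain isomorphisms
\begin{align*}
\theta_g&:(1\times\Ad(g))_*\cK(L,c,\cF)\to\cK({}^gL,{}^gc,g_*\cF),\\
\theta_g&:I(L,c,\cF)\to I({}^gL,{}^gc,g_*\cF),
\end{align*}
with $\theta_{g'g}=\theta_{g'}\theta_g$. For $g\in L$ they are the identity, once $g_*\cF$ is identified with $\cF$ by equivariance.

Similarly, $F$ gives isomorphisms $F^*\cK(FL,Fc,\cF')\cong\cK(L,c,F^*\cF')$ for $\cF'$ on $Fc$, and the same for $I$. They carry $F^*\theta_{F(g)}$ to $\theta_g$. All these identities are evident on a dense open subset of $Z$, and so hold everywhere.

\no{3.3}
Let $\hat G$ be the set of pairs $(L,x)$ with $x\in c$ for some $(L,c)\in\bB$. A \emph{marked class} is a $G^0$-orbit $\bo$ in $\hat G$. Marked classes correspond bijectively to $G^0$-orbits in $\bB$. Choose $(L,c)$ in the orbit corresponding to $\bo$. Let $N$ be its stabilizer in $G^0$ and let $W=N/L$, a finite group. Then $\bo=G^0\times_Nc$ is a homogeneous variety.

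By a local system on $\bo$ we mean a $G^0$-equivariant one. It is the same thing as an $N$-equivariant local system on $c$. These form a semisimple category with finitely many simple objects. We call a local system $\cM$ on $\bo$ \emph{cuspidal} if $\cM|_c$ is cuspidal.

Let $W$ act on $[D]\times T$ through the second factor. The maps $\theta_n$, $n\in N$, make $\cK(L,c,\cM|_c)$ equivariant for this action. So $W$ acts on $I(L,c,\cM|_c)$, and we set
\[
J(\cM)=I(L,c,\cM|_c)^W.
\]
This is a semisimple orbital perverse sheaf. By 3.2 it does not depend on the choice of $(L,c)$, and $J(F^*\cM)\cong F^*J(\cM)$.

\begin{stmt}{Proposition 3.4}
If $\cM$ is cuspidal and non-zero, then $J(\cM)\ne0$.
\end{stmt}
Let $\cF=\cM|_c$ have rank $r$, and let $S=Tc$. Apply 2.2(a) to the complex $\cA$ of 3.1, with both data equal to $(P,L,\delta)$. Thus $R_k=\res_P\cK(L,c,\cF)$.

We first describe the cones on $S\times T$. For $n\in G^0$ stabilizing $(L,S)$, put
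\[
\Gamma_n=\{({}^n(tx),t);\ x\in c,\ t\in T\}.
\]
This is a closed subvariety of $S\times T$, isomorphic to $c\times T$, and it depends only on $nL$. Every $y\in S$ has $\dim Z_L(y)=e$. So 2.5(a), applied at each $t\in T$, shows that on $S\times T$ we have $\cH^jC_i=0$ for $j>e$, and $\cH^eC_i=0$ unless $n_i$ is good. For good $n_i$ we have $C_i=n_{i*}\cA$. The classes in the boundary of ${}^{n_i}(tc)$ have too small a dimension to lie in $S$. Hence $\cH^eC_i|_{S\times T}$ is zero if ${}^{n_i}S\ne S$, and otherwise it is a local system of rank $r$ on $\Gamma_{n_i}$, extended by zero.

Remove from $S\times T$ the finitely many $\Gamma_n$ with $n\notin N$. What remains is an open set $\Omega$ containing $c\times\{1\}$. An element $v\in N$, acting on the factor $T$, carries $\Gamma_n$ to $\Gamma_{nv^{-1}}$. So $\Omega$ is $W$-stable, and $\cG=\cH^eR_k|_\Omega$ is a $W$-equivariant sheaf. From now on we work on $\Omega$, and for $w\in W$ we write $\Gamma_w$ for $\Gamma_w\cap\Omega$. Each $\Gamma_w$ contains $c\times\{1\}$.

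The $\Gamma_w$ are distinct. Indeed, if $\Gamma_w=\Gamma_1$, then $t^{-1}w(t)c=c$ for all $t\in T$. By 1.2(b) and the connectedness of $T$, $w$ acts trivially on $T$, and then $w=1$ by 1.1(a). As the $\Gamma_w$ are irreducible of the same dimension, the set $\Gamma^\circ_w$ of points of $\Gamma_w$ lying on no other $\Gamma_{w'}$ is dense in $\Gamma_w$.

We use the last cone to find the stalks of $\cG$. On $\Gamma_1^\circ$ the cones $C_1,\dots,C_{k-1}$ have no cohomology in degrees $\ge e$, so $\cG=\cH^eC_k$ there. By equivariance, the stalks of $\cG$ on every $\Gamma_w^\circ$ have dimension $r$.

We use the first contributing cone to find a subsheaf of $\cG$. Let $i$ be the least index with $n_i\in N$, and let $w$ be the image of $n_i$ in $W$. The complex $R_{i-1}$ has no cohomology in degrees $\ge e$ on $\Omega$. So $\cL=\cH^eR_i=\cH^eC_i$ is a local system of rank $r$ on $\Gamma_w$, extended by zero. The natural map $\cL\to\cG$ is surjective on $\Gamma_w^\circ$, because the later cones have $\cH^e=0$ there. By the count of stalks it is bijective on $\Gamma^\circ_w$.

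The sum of the translates of this map is a $W$-equivariant map
\[
\beta:\bigoplus_{v\in W}v_*\cL\to\cG,
\]
which is bijective on every $\Gamma^\circ_{w'}$. A local section of a local system that vanishes on a dense subset is zero. Applying this to each component of a local section of $\ker\beta$, we find that $\beta$ is injective.

Take stalks at a point $(x,1)$ with $x\in c$. This point is fixed by $W$, and the stalk of the source of $\beta$ is $r$ copies of the regular representation. So $W$ has a non-zero invariant vector in $\cG_{(x,1)}=\cH^e_x(\res_PI(L,c,\cF))$. Hence $\res_PJ(\cM)\ne0$. \qed

\begin{stmt}{Theorem 3.5}
The map $\cM\mapsto J(\cM)$ is a bijection from the isomorphism classes of irreducible cuspidal local systems on the various marked classes to the isomorphism classes of simple orbital perverse sheaves on $[G/G^0]$.
\end{stmt}
Fix $\bo,L,c$ as in 3.3. Let $\cM_1,\dots,\cM_s$ be the irreducible cuspidal local systems on $\bo$, and put $\cF=\bigoplus_i\cM_i|_c$. The induced $N$-equivariant local system $\cM=\bigoplus_{w\in W}w_*\cF$ is cuspidal. By Frobenius reciprocity, $\cM\cong\bigoplus_i\cM_i^{\oplus m_i}$ with all $m_i\ge1$.

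The group $W$ permutes the summands $I(L,c,w_*\cF)$ of $I(L,c,\cM|_c)$ simply transitively. So $J(\cM)\cong I(L,c,\cF)$. Using 2.5(b) and Frobenius reciprocity we get
\begin{align*}
\sum_{i,j}m_im_j\dim\Hom(J(\cM_i),J(\cM_j))&=\dim\End I(L,c,\cF)\\
&\le\sum_{w\in W}\dim\Hom(w_*\cF,\cF)\\
&=\dim\End_N(\cM)=\sum_im_i^2.
\end{align*}
By 3.4 each $J(\cM_i)$ is non-zero. This forces $\dim\Hom(J(\cM_i),J(\cM_j))$ to be $1$ for $i=j$ and $0$ for $i\neq j$. Thus the semisimple objects $J(\cM_i)$ are simple and pairwise non-isomorphic. By 2.5(b), different marked classes give different simple objects.

Finally, the isomorphism $I(L,c,\cF)\cong J(\bigoplus_ww_*\cF)$ holds for every cuspidal $\cF$. So surjectivity follows from 2.4(b). \qed

\section{Bases}

\no{4.1}
For $(L,c)\in\bB^F$, let $\cC(L,c)$ be the span of the characteristic functions of the $F$-stable irreducible cuspidal local systems on $c$. For $(L,S)\in\bA^F$, define $\cC(L,S)$ in the same way from the irreducible cuspidal objects of $\cS(S)$. In both cases these functions, one for each isomorphism class, are a basis by 1.5(b). In the second case we use that finitely many objects of $\cS(S)$ are equivariant for a common $n$. So there is a linear map
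\[
\Psi_{L,S}:\cC(L,S)\to\bV,\qquad\chi_{\cE,\epsilon}\mapsto\chi_{\fK,\phi}.
\]
The same formula holds when the cuspidal $\cE$ is reducible. Indeed, isotypic components that are not $F$-stable contribute zero to both functions. On an $F$-stable component $E\otimes\cE_0$, with $\cE_0$ irreducible, we have $\epsilon=\alpha\otimes\epsilon_0$. Its two contributions are those of $(\cE_0,\epsilon_0)$ multiplied by $\tr(\alpha,E)$. In the same way $\cC(L,c)$ contains $\chi_{\cF,\epsilon}$ for every cuspidal $\cF$.

\begin{stmt}{Lemma 4.2}
Let $(L,S)\in\bA^F$.

\textup{(a)} $\cC(L,S)=\bigoplus_c\cC(L,c)$, where $c$ runs over the $F$-stable classes in $S$ and functions are extended by zero.

\textup{(b)} Let $\cF$ be a cuspidal local system on such a class $c$, with $\epsilon:F^*\cF\xrightarrow{\sim}\cF$. Then $\Psi_{L,S}(\chi_{\cF,\epsilon})=(-1)^e\chi_{I(L,c,\cF)}$, where $e=\dim L-\dim c$ and the Frobenius structure on $I(L,c,\cF)$ comes from $\epsilon$ by 3.2.
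\end{stmt}
The inclusion $\subset$ in (a) follows from 1.4(a). For the rest, let $\lambda:T\to T$ be the Lang isogeny $t\mapsto t^{-1}F(t)$, and put
\[
m:c\times T\to S,\quad m(x,t)=\lambda(t)x,\qquad\cE=m_!(\cF\boxtimes\Ql).
\]
The map $m$ commutes with $F$ and has finite fibres, by 1.2(b). It is a map of homogeneous spaces of $T\times L$, if $T$ acts on $S$ through $\lambda$. So $\cE$ is a local system, equivariant for this action. The integer $n=|T^F|=|\ker\lambda|$ is invertible in $\kk$, and the $n$-th power map of $T$ factors through $\lambda$. Hence $\cE\in\cS(S)$. On each class in $S$ it is a sum of translates of $\cF$, so it is cuspidal by 1.4(a). Since $\lambda$ is trivial on $T^F$,
\[
\chi_\cE=|T^F|\,\chi_{\cF,\epsilon}.
\]
This proves (a).

Let $\rho'$ and $Z'$ be the pullbacks of $\rho$ and $Z$ along the finite \'etale map $1\times\lambda:D\times T\to D\times T$. The source of $\rho'$ is $(G^0\times_Lc)\times\lambda^{-1}(T^*)$. It is irreducible and has dense image in $Z'$. We have
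\[
(1\times\lambda)^*\cK(L,c,\cF)[e]=IC(Z',\rho'_!\tilde\cF).
\]
The projection $pr:Z'\to D$ is finite by 1.2(b). Since $m^{-1}(S^*)=c\times\lambda^{-1}(T^*)$, the map $pr\circ\rho'$ is the composition of $\pi$ with the map to $G^0\times_LS^*$ induced by $m$. Therefore
\[
pr_!(1\times\lambda)^*\cK(L,c,\cF)[e]=IC(\bar Y,\pi_!\tilde\cE)=\fK.
\]
This identification respects the Frobenius structures on a dense open subset of $\bar Y$, hence everywhere. Taking traces at $g\in G^F$ gives
\[
\chi_\fK(g)=(-1)^e\sum_{t\in T^F}\chi_{\cK(L,c,\cF)}(g,\lambda(t))=(-1)^e|T^F|\,\chi_{I(L,c,\cF)}(g).
\]
Dividing by $|T^F|$ we obtain (b). \qed

\no{4.3}
The set $\hat G^F$ is the disjoint union of the sets $\{L\}\times S^F$ for $(L,S)\in\bA^F$. It is also the disjoint union of the sets $\{L\}\times c^F$ for $(L,c)\in\bB^F$. By 4.2(a) we may define a space of functions on $\hat G^F$ by
\[
\cC=\Big(\bigoplus_{(L,S)\in\bA^F}\cC(L,S)\Big)^{G^{0F}}=\Big(\bigoplus_{(L,c)\in\bB^F}\cC(L,c)\Big)^{G^{0F}}.
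\]
\st{a}{The functions $\chi_\cM$, for the $F$-stable irreducible cuspidal local systems $\cM$ on the $F$-stable marked classes, are a basis of $\cC$.}
If we drop the word ``cuspidal'', we get a basis of all $G^{0F}$-invariant functions on $\hat G^F$, by 1.5(b). For irreducible $\cM$, the irreducible summands of $\cM|_c$ are conjugate under $N$. So either all of them are cuspidal or none is. In the first case $\chi_\cM\in\cC$. In the second case the restriction of $\chi_\cM$ to each $\{L\}\times c^F$ lies in the span of the functions of non-cuspidal irreducible local systems on $c$. That span meets $\cC(L,c)$ in zero, by 1.5(b). This proves (a).

Define $\Psi:\cC\to\bV$ by
\[
\Psi(f)=|G^{0F}|^{-1}\sum_{(L,S)\in\bA^F}|L^F|\,\Psi_{L,S}(f|_{\{L\}\times S^F}).
\]

\begin{stmt}{Proposition 4.4}
The map $\Psi$ is an isomorphism.
\end{stmt}
Let $\cM$ be as in 4.3(a), and fix $F^*\cM\xrightarrow{\sim}\cM$. Let $\Xi\subset\bB$ be the $G^0$-orbit corresponding to its marked class. For $\xi=(L,c)\in\Xi$ write $I_\xi=I(L,c,\cM|_c)$ and $L_\xi=L$, and let $N_\xi$ be the stabilizer of $\xi$. By 3.2 we have isomorphisms $\theta_g:I_\xi\to I_{g\xi}$ and $\phi_\xi:F^*I_{F\xi}\to I_\xi$, with
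\[
\phi_{g\xi}\circ F^*\theta_{F(g)}=\theta_g\circ\phi_\xi.
\]
In particular, for $\xi\in\Xi^F$ the function $\chi_{I_\xi}$ depends only on the $G^{0F}$-orbit of $\xi$.

Fix $\xi\in\Xi^F$ and let $W=N_\xi/L_\xi$. Then $\phi_\xi$ restricts to a Frobenius structure on $J(\cM)=I_\xi^W$. For $w\in W$ choose $g_w\in G^0$ such that $F(g_w)^{-1}g_w$ represents $w$. Then $g_w\xi\in\Xi^F$ and $\theta_{g_w}=\theta_{F(g_w)}\theta_w$. So $\theta_{g_w}$ carries $\phi_\xi\circ F^*\theta_w$ to $\phi_{g_w\xi}$. Averaging over $W$ gives
\[
\chi_{J(\cM)}=|W|^{-1}\sum_{w\in W}\chi_{I_{g_w\xi}}.
\]
Let $\eta\in\Xi^F$. By 1.5(a), the proportion of $w\in W$ for which $g_w\xi$ lies in the $G^{0F}$-orbit of $\eta$ is $|L_\eta^F|/|N_\eta^F|$. That orbit has $|G^{0F}|/|N_\eta^F|$ elements. With 4.2(b) we conclude that
\[
\chi_{J(\cM)}=|G^{0F}|^{-1}\sum_{\eta\in\Xi^F}|L_\eta^F|\,\chi_{I_\eta}=(-1)^e\,\Psi(\chi_\cM).
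\]

The bijection of Theorem 3.5 commutes with $F^*$. So as $\cM$ varies, $J(\cM)$ runs once through the $F$-stable simple orbital perverse sheaves $A(c,\cF)$ on $[G/G^0]$. The characteristic function of $A(c,\cF)$ is $\pm\chi_\cF$ plus a function supported on classes of smaller dimension. By 1.5(b) these functions are a basis of $\bV$. Thus $\Psi$ takes the basis 4.3(a) to a basis. \qed

\no{4.5}
Consider the triples $(L,S,[\cE])$, where $(L,S)\in\bA^F$ and $[\cE]$ is the isomorphism class of an irreducible cuspidal $\cE\in\cS(S)$ with $F^*\cE\cong\cE$. The group $G^{0F}$ acts on them by conjugation. The stabilizer of a triple acts on the line $\Ql\chi_{\cE,\epsilon}$ by a character. As in \cite[21.6]{LIV}, the triple is called \emph{effective} if this character is trivial.

\begin{stmt}{Theorem 4.6 \textup{(Lusztig \cite[21.14]{LIV})}}
Take one triple $(L,S,[\cE])$ from each $G^{0F}$-orbit of effective triples, and for each of them an isomorphism $\epsilon:F^*\cE\to\cE$. The resulting functions $\chi_{\fK,\phi}$ are a basis of $\bV$. For a triple which is not effective, $\chi_{\fK,\phi}=0$.
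\end{stmt}
The space $\bigoplus_{(L,S)\in\bA^F}\cC(L,S)$ is the direct sum of the lines $\Ql\chi_{\cE,\epsilon}$, and $G^{0F}$ permutes these lines. So its space of invariants $\cC$ has a basis with one element for each orbit of effective triples, namely the sum of the distinct $G^{0F}$-conjugates of $\chi_{\cE,\epsilon}$.

Conjugating $(L,S,\cE,\epsilon)$ by $g\in G^{0F}$ does not change $(\fK,\phi)$ up to isomorphism, as one sees from the map $(h,y)\mapsto(hg^{-1},{}^gy)$ over $Y$. Hence $\Psi$ takes the basis element above to a positive rational multiple of $\chi_{\fK,\phi}$. The first assertion now follows from 4.4.

If the triple is not effective, some $g$ in its stabilizer multiplies $\chi_{\cE,\epsilon}$ by a scalar other than $1$. It leaves $\Psi_{L,S}(\chi_{\cE,\epsilon})=\chi_{\fK,\phi}$ unchanged, so this function is zero. \qed

\no{4.7}
In \cite{LIV}, the basis of $\bV$ by $F$-stable admissible complexes (Theorem 21.21 there) and the definition of twisted induction (22.3 there) are deduced from the theorem by formal arguments. They are therefore also independent of the classification of cuspidal local systems.

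\end{document}
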